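\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\tS}{t_{\rm S}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\dd}{{\rm d}}

\title{Scaling Law for the Temperature Shift in the Random Energy Model\\
with Single-Spin-Flip Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study aging after a temperature shift $T_1\to T_2$ in the Random Energy
Model (REM) with exponentially distributed energies, when the system evolves
by Metropolis, heat-bath or similar single spin flips. We prove that the
correlation function and the Zero-Field-Cooled magnetization, the latter at
any field, become functions of $t/\tw^{T_1/T_2}$, and we determine both
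functions. The exponent is the one found by Sasaki and Nemoto for trap
dynamics, but the scaling function is different. It is an average of theirs
over a factor built from the conductances of a random tree at the two
temperatures. For a nonzero shift, no rescaling of time makes the two agree.
\end{abstract}

\noindent KEYWORDS: aging, temperature shift, random energy model, Metropolis
dynamics, zero-field-cooled magnetization

\section{Introduction}

A spin glass cooled below its transition temperature $\Tc$ does not settle on
laboratory time scales, and its response depends on how long it has been kept
cold. This aging is commonly observed through the Zero-Field-Cooled (ZFC)
magnetization \cite{Lundgren}. The sample waits for a time $\tw$ in zero
field, a field is switched on, and the relaxation rate
$\partial M/\partial\log t$ is found to peak near $t=\tw$. Granberg {\it et
al.} \cite{Granberg} let the sample wait at $T_1$ and measured at
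$T_2=T_1+\Delta T$. The peak then moved to an apparent waiting time
$\tw^{\rm app}$, with $\log(\tw^{\rm app}/\tw)$ roughly proportional to
$-\Delta T$.

On the theoretical side, Bouchaud and Dean \cite{BD} noted that activation
converts a time at one temperature into a power of that time at another.
Sasaki and Nemoto \cite{SN} made this quantitative for the Random Energy Model
(REM) with trap dynamics, in which the system leaves a state at a prescribed
Arrhenius rate and lands anywhere with equal probability. They showed that the
correlation function after the shift is an explicit function $\tilde C(X)$ of
\begin{equation}
X=t/\tS,\qquad \tS=\tw^{\gamma},\qquad \gamma=T_1/T_2 ,
\end{equation}
and they observed the same scaling of the ZFC magnetization in simulations.
Temperature cycles in trap models were treated in ref.~\cite{SDBV}.

Whether trap behavior follows from a dynamics that flips one spin at a time
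has been studied at constant temperature. For Gaussian energies it was
established for random hopping rates by Ben Arous, Bovier and Gayrard
\cite{BBG}, and for Metropolis rates by \v{C}ern\'y and Wassmer \cite{CW} and
Gayrard \cite{Gayrard}. Gayrard proved that the two-time function is exactly
the arcsine law of the trap model. For the exponential energies used in
ref.~\cite{SN}, the same conclusion is supported numerically \cite{BBC,DCB}.
We know of no corresponding result for a temperature shift. The isothermal
results do not determine it, because one and the same state has to be followed
at two temperatures.

In this paper we solve the temperature shift problem for exponential energies
and single spin flips. We prove that the scaling in $X$ holds and that the
scaling function is
\begin{equation}
\mathcal C(X)=
\frac{\E\bigl[c_1^{1-T_1/\Tc}\,\tilde C(Xc_2/c_1^{\gamma})\bigr]}
{\E\bigl[c_1^{1-T_1/\Tc}\bigr]} ,
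\end{equation}
where $c_1,c_2$ are the conductances of one random tree at $T_1$ and $T_2$.
The tree drops out for $\Delta T=0$ and for no other shift. We also derive the
ZFC magnetization to all orders in the field. Both results follow from a limit
theorem for any finite sequence of temperature and field steps.

The method combines several known ideas. Escape rates are expressed by
capacities \cite{BL}, and the reduced dynamics is read from the resolvent
\cite{LMS}. Our trial function is modeled on those used for perforated domains
\cite{CM}. That the bonds of a deep state do not feel its depth was exploited
in ref.~\cite{CW}.

We define the model in \S2 and study the conductance of a deep state in \S3.
The Laplace transform of the time evolution is calculated in \S4 and inverted
in \S5. The correlation function and the ZFC magnetization are obtained in \S6
and \S7, and \S8 contains a summary and discussion.

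\section{The Random Energy Model with Single Spin Flips}

The states are the vertices $\sigma\in\{-1,1\}^N$ of the hypercube. Each has a
depth $E_\sigma\ge0$ with density $\Tc^{-1}e^{-E/\Tc}$, and a magnetization
$M_\sigma$ drawn from a fixed bounded distribution with zero mean and variance
$\overline{M^2}>0$. All these variables are independent. As in
ref.~\cite{SN}, a field $H$ changes the depth to $E_\sigma+HM_\sigma$. We write
$\E$ for the disorder average, and $\langle\cdot\rangle$ for the average over
the dynamics at fixed disorder.

We attach to each state the \emph{label} $u_\sigma=Ne^{-E_\sigma/\Tc}$, which
is uniform on $(0,N)$. Up to a common factor, the Boltzmann weight is
\begin{equation}
w_\sigma=u_\sigma^{-b}e^{HM_\sigma/T},\qquad b=1/x,\qquad x=T/\Tc .
\label{w}
\end{equation}
The system jumps from $\sigma$ to each neighbor $\sigma'$ at the rate
$\Phi(w_{\sigma'}/w_\sigma)$. We assume that $\Phi$ is positive, continuous
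and nondecreasing, with $\Phi(z)=z\Phi(1/z)$ and $\Phi(\infty)=1$. This
includes the Metropolis rule $\min(1,z)$ and the heat-bath rule $z/(1+z)$.

The conductance of a bond is
\begin{equation}
k_{\sigma\sigma'}=w_\sigma\Phi(w_{\sigma'}/w_\sigma)
=w_{\sigma'}\Phi(w_\sigma/w_{\sigma'}).
\label{k}
\end{equation}
It is nondecreasing and homogeneous of degree one in the weights, and it tends
to $w_{\sigma'}$ as $w_\sigma\to\infty$. It lies between
$\Phi(1)\min(w_\sigma,w_{\sigma'})$ and $\min(w_\sigma,w_{\sigma'})$, so that
\begin{equation}
A^{-1}\max(u_\sigma,u_{\sigma'})^{-b}\le k_{\sigma\sigma'}
\le A\max(u_\sigma,u_{\sigma'})^{-b}.
\label{kb}
\end{equation}
Here and below, $A$ denotes a constant independent of $N$ whose value may
change.

The initial state is uniformly distributed. The system then passes through a
fixed finite number of \emph{stages} $(T_j,H_j)$ with $0<T_j<\Tc$, so that
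$b_j>1$. We drop the index $j$ when only one stage is involved. We take
$N\to\infty$ with $\tw=\tw(N)$ such that
\begin{equation}
\frac{\log\tw}{(\log N)^2}\to\infty,\qquad
n\equiv\frac{2^N\delta}{N}\to\infty,\qquad\text{where }\delta\equiv\tw^{-x_1}.
\label{window}
\end{equation}
Here $n$ is the mean number of states with $u_\sigma<\delta$, which are the
states deep enough to hold the system for a time of order $\tw$.

Time in stage $j$ is measured in the unit $\delta^{-b_j}$. This unit is $\tw$
for $j=1$ and $\tS$ for $j=2$. We put
\begin{equation}
v_\sigma=u_\sigma/\delta,\qquad
m_\sigma=\delta^bw_\sigma=v_\sigma^{-b}e^{HM_\sigma/T}.
\end{equation}
In these units the time evolution of observables is $e^{-t\Lambda}$, with
\begin{equation}
(\Lambda f)(\sigma)=\frac1{m_\sigma}\sum_{\sigma'}k_{\sigma\sigma'}
[f(\sigma)-f(\sigma')].
\end{equation}
The operator $\Lambda$ is self-adjoint for the scalar product
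$(f,g)=\sum_\sigma m_\sigma f(\sigma)g(\sigma)$, whose norm we denote by
$\|\cdot\|$. Moreover $(f,\Lambda f)=\D(f)\equiv\sum_e k_e(\nabla_ef)^2$,
where the sum runs over bonds.

Let $\nu(f)$ be the uniform average of $f$. The Poincar\'e inequality of the
hypercube, $2\sum_\sigma[f(\sigma)-\nu(f)]^2\le\sum_e(\nabla_ef)^2$, and
eq.~\eqref{kb} give
\begin{equation}
\sum_\sigma[f(\sigma)-\nu(f)]^2\le AN^b\,\D(f).
\label{poincare}
\end{equation}

We need two facts about electrical networks \cite{LP}. A unit flow $\theta$
from $\sigma$ with exit distribution $\pi$ is an antisymmetric function on
bonds whose divergence is $\mathbf 1_\sigma-\pi$. Its dissipation is
$R(\theta)=\sum_e\theta_e^2/k_e$. First, summation by parts and the Schwarz
inequality give
\begin{equation}
[f(\sigma)-\pi(f)]^2\le R(\theta)\,\D(f),
\label{flow}
\end{equation}
where only the bonds used by $\theta$ need to be counted in $\D$. Second,
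suppose that $h$ minimizes $\D$ on a finite network, subject to $h(\sigma)=1$
and $h=0$ on a set of sinks. Then the current $k\nabla h/\D(h)$, directed down
the potential, is a unit flow from $\sigma$ to the sinks with dissipation
$1/\D(h)$.

\section{The Conductance of a Deep State}

We first describe the neighborhood of a deep state at $N=\infty$. It is a tree
with root $o$, a version of the Poisson weighted infinite tree \cite{AS}. The
labels of the children of each vertex form an independent Poisson process of
unit intensity on $(0,\infty)$, and each vertex has an independent
magnetization. Weights and conductances are given by eqs.~\eqref{w} and
\eqref{k}. The root has label $0$, so that $k_{oz}=w_z$. We define
\begin{equation}
c=\inf\{\D(h):\ h(o)=1,\ h\text{ has finite support}\}.
\label{c}
\end{equation}
Let $c_y$ be the same quantity for the subtree rooted at $y$. The series and
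parallel laws give
\begin{equation}
c_y=\sum_{z\ \text{child of}\ y}\bigl(k_{yz}^{-1}+c_z^{-1}\bigr)^{-1},
\qquad c=c_o .
\label{rec}
\end{equation}
One tree defines a value of $c$ for every stage. These values do not depend on
the magnetization of the root.

\begin{lemma}\label{L1}
We have $c>0$ almost surely, and $\E c<\infty$.
\end{lemma}

\begin{proof}
Let $S$ be the cluster of the root among the labels $\le1/2$. It is a
subcritical branching process with $\E|S|=2$. Hence
$\E c\le\E\D(\mathbf 1_S)\le2A\int_{1/2}^\infty u^{-b}\dd u<\infty$.

Next, let a unit flow split equally at each vertex between the two children
with the smallest labels. The second smallest label has a finite $b$-th
moment, so the mean dissipation is at most $A\sum_l2^{-l}$.
Equation~\eqref{flow} then gives $c>0$.
\end{proof}

We now turn to the hypercube. Let $r=\lceil(\max_jb_j+2)\log_2N\rceil$, and
let $B_\sigma$ be the ball of radius $r$ around $\sigma$. We define two
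conductances, both determined by the disorder in $B_\sigma$.
\begin{itemize}
\item $c_\sigma$ is the minimum of $\D(h)$, subject to $h(\sigma)=1$ and $h=0$
at distance $\ge r$ from $\sigma$. The minimizer $h_\sigma$ takes values in
$[0,1]$.
\item $1/c'_\sigma$ is the least dissipation of a unit flow from $\sigma$
inside $B_\sigma$ whose exit distribution lies on the sphere of radius $r$ and
gives no vertex more than $N^{-b-1}$. We call the optimal exit distribution
$\pi_\sigma$.
\end{itemize}
Equation~\eqref{flow} with $f=h_\sigma$ shows that $c'_\sigma\le c_\sigma$.

\begin{lemma}\label{L2}
Condition on $M_\sigma$ and $u_\sigma$, and let $u_\sigma\to0$ as
$N\to\infty$. Then $c_\sigma-c'_\sigma\to0$ in probability, and $c_\sigma$
converges in law to $c$, jointly for all stages.
\end{lemma}

\begin{proof}
\emph{(i) Truncation of the tree.} Let $S_L$ be the set of vertices whose path
from the root has all labels $\le L$, and at most $L$ labels exceeding $1/2$.
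These sets are finite and exhaust the tree. Every bond of the boundary
$\partial S_L$ ends at a label $>1/2$.

Let $h_L$ be the minimizer in eq.~\eqref{c} among functions supported in
$S_L$. Then $c_L\equiv\D(h_L)$ decreases to $c$. The optimal current
dissipates
\[
\tau_L=c_L^{-2}\sum_{e\in\partial S_L}k_e(\nabla_eh_L)^2
\]
on the boundary. We claim that $\tau_L\to0$. For $L'>L$, minimality gives
$\D(h_{L'}-h_L)=c_L-c_{L'}$. Any given bond is absent from $\partial S_{L'}$
when $L'$ is large, so the part of $\D(h_L)$ carried by $\partial S_{L'}$
tends to zero. Therefore
$\limsup_{L'}c_{L'}^2\tau_{L'}\le2(c_L-c)$ for every $L$. Since $c>0$, the
claim follows.

For $K>L$, delete the boundary bonds that end at labels $>K$. This leaves a
finite network, with corresponding quantities $c_{L,K}$ and $\tau_{L,K}$. They
tend to $c_L$ and $\tau_L$ as $K\to\infty$, because the potential solves a
finite nonsingular linear system whose coefficients converge.

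\emph{(ii) Exploration of the hypercube.} Fix $L$ and $K$, and build the same
finite network from $\sigma$. For each vertex admitted to $S_L$, we inspect
its new neighbors and reveal those with labels $\le K$.

Two vertices have at most two common neighbors. Hence, as long as a bounded
number of vertices has been admitted, each step inspects $N-O(1)$ new
vertices. The revealed labels thus converge in total variation to the Poisson
process. With probability tending to one, all bonds of the finite tree flip
different spins, and then there are no further bonds between its vertices.
Also $k_{\sigma z}/w_z\to1$. So the resulting quantities $c_{L,K}(\sigma)$ and
$\tau_{L,K}(\sigma)$ converge in law to $c_{L,K}$ and $\tau_{L,K}$, jointly
for all stages.

Extend the optimal potential of this network by zero. It is a trial function
for $c_\sigma$, and its only additional cost comes from bonds ending at labels
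$>K$. Thus
\begin{equation}
c_\sigma\le c_{L,K}(\sigma)+Y,\qquad
\E[Y\mid\text{exploration}]\le A|S_L|K^{1-b}.
\label{up}
\end{equation}

\emph{(iii) Continuation of the current.} Let $\theta(z)$ be the optimal
current arriving at the boundary vertex $z$. Among the spins not flipped in
the finite tree, choose disjoint blocks $I_1,\dots,I_r$ with
$|I_l|=\lfloor N/(4l^2)\rfloor$. This is possible since
$\sum_l1/(4l^2)<1/2$.

We continue the current from each $z$. At step $l$, each vertex carrying
current splits it equally between the two neighbors with the smallest labels
among those obtained by flipping a spin in $I_l$. Each step increases the
distance from $\sigma$ by one, and we stop at distance $r$.

A vertex consulted in this procedure determines $z$ and the spins flipped, so
no vertex is consulted twice. None was inspected in (ii). Indeed, an inspected
vertex has at most one block spin flipped, and if it has one, undoing that
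flip leads to $S_L$, whereas $z\notin S_L$. The labels consulted are therefore
independent and uniform.

The two labels chosen at step $l$ have $b$-th moments at most
$A(N/|I_l|)^b\le Al^{2b}$. By eq.~\eqref{kb} and $u_z>1/2$, the mean
dissipation of the continuation is at most
\[
A\sum_z\theta(z)^2\Bigl(u_z^b+\sum_l2^{-l}l^{2b}\Bigr)
\le A\sum_z\theta(z)^2u_z^b\le A\,\tau_{L,K}(\sigma),
\]
with $A$ independent of $L$ and $K$. Let $d$ be the depth of the finite tree,
which is bounded in probability. Each exit vertex receives at most $2^{d-r}$,
and this is at most $N^{-b-1}$ once $2^d\le N$. Hence, with probability
tending to one,
\begin{equation}
1/c'_\sigma\le1/c_{L,K}(\sigma)+Y',\qquad
\E[Y'\mid\text{exploration}]\le A\,\tau_{L,K}(\sigma).
\label{low}
\end{equation}
Now let $N\to\infty$, $K\to\infty$ and $L\to\infty$ in this order. Both $Y$
and $Y'$ tend to zero in probability, and the lemma follows from
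eqs.~\eqref{up} and \eqref{low} and $c'_\sigma\le c_\sigma$.
\end{proof}

Next we count the deep states. The \emph{type} $\omega_\sigma$ of a state
consists of $v_\sigma$, $M_\sigma$ and the values of $c_\sigma$ for all
stages. Let $\dd\omega$ be the product of Lebesgue measure in $v>0$, the law
of $M$, and the joint law of the tree conductances. Put
$\Omega_\epsilon=\{\epsilon\le v\le1/\epsilon\}$. For bounded continuous
$\psi$ and any fixed spin $i$, we have in probability
\begin{equation}
\frac1n\sum_{\sigma\in\Omega_\epsilon}\psi(\omega_\sigma)
\to\int_{\Omega_\epsilon}\psi\,\dd\omega,\qquad
\frac1n\sum_{\sigma\in\Omega_\epsilon}\sigma_i\psi(\omega_\sigma)\to0 .
\label{lln}
\end{equation}
Indeed, the first mean converges by Lemma~\ref{L2}, and the second vanishes by
symmetry. Terms more than $2r$ apart are independent, so both variances are at
most $An^{-1}[1+(N+1)^{2r}\delta]$. This tends to zero by eq.~\eqref{window}.

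Let $U$ be the union of those clusters of $\{u\le1/2\}$ that contain a state
with $v<\epsilon$. We call $\sigma\in\Omega_\epsilon$ \emph{good} if
\begin{itemize}
\item[(a)] no other state within distance $2r$ has $v\le1/\epsilon$;
\item[(b)] $\sigma\notin U$;
\item[(c)] $c_\sigma\le\log N$ and $c_\sigma-c'_\sigma\le\eta_N$.
\end{itemize}
Given $\sigma\in\Omega_\epsilon$, condition (a) fails with probability at most
$(N+1)^{2r}\delta/\epsilon\to0$. Counting self-avoiding paths shows that (b)
fails with probability at most
$\sum_{l\ge1}N^l(2N)^{-(l-1)}\epsilon\delta/N=2\epsilon\delta$. By
Lemma~\ref{L2}, (c) fails with probability $o(1)$ if $\eta_N\to0$ slowly
enough. So the set $G$ of good states misses on average only $o(n)$ states of
$\Omega_\epsilon$, and eq.~\eqref{lln} also holds for sums over $G$.

The balls of good states are disjoint. Equation~\eqref{flow}, and
eq.~\eqref{poincare} combined with $\pi_\sigma\le N^{-b-1}$, therefore give
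for every $f$
\begin{equation}
\sum_{\sigma\in G}c'_\sigma[f(\sigma)-\pi_\sigma(f)]^2\le\D(f),\qquad
\sum_{\sigma\in G}[\pi_\sigma(f)-\nu(f)]^2\le\frac AN\,\D(f).
\label{two}
\end{equation}
Take $\epsilon=1/2$. For a small constant $c_0>0$, at least $n/2$ good states
have $c'_\sigma\ge c_0$, with probability tending to one. Write
$\nu(f)=[\nu(f)-\pi_\sigma(f)]+[\pi_\sigma(f)-f(\sigma)]+f(\sigma)$, square,
and sum over these states. On the same event we obtain
\begin{equation}
n\,\nu(f)^2\le A\,[\D(f)+\|f\|^2]\qquad\text{for all }f.
\label{trace}
\end{equation}

\section{The Laplace Transform of the Time Evolution}

For a given stage and $s>0$, we define the following functions of the type:
\begin{equation}
\lambda=\frac cm=c\,v^be^{-HM/T},\qquad \mu=\frac{sc}{s+\lambda}.
\label{lam}
\end{equation}
We will see that $\lambda$ is the escape rate. Changing the variable from $v$
to $\lambda$, we find
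\begin{equation}
\mu\,\dd v=x\,c^{1-x}e^{HM/\Tc}\,\frac{s\lambda^{x-1}}{s+\lambda}\,\dd\lambda .
\label{change}
\end{equation}
By Lemma~\ref{L1}, $\int\mu\,\dd\omega$ is finite and positive.

By a \emph{test function} we mean a continuous function $\chi$ of the type
such that $|\chi|\le1$ and $\chi=0$ outside some $\Omega_{\epsilon_0}$. We
consider two kinds of observables $F$, and assign a number $a_s$ to each:
\begin{equation}
F(\sigma)=\chi(\omega_\sigma),\quad
a_s=\frac{\int\chi\mu\,\dd\omega}{\int\mu\,\dd\omega};
\qquad\text{or}\qquad
F(\sigma)=\sigma_i\chi(\omega_\sigma),\quad a_s=0.
\label{obs}
\end{equation}
For any real $a$, put
\[
\varphi_a(\sigma)=\frac{sF(\sigma)+\lambda_\sigma a}{s+\lambda_\sigma}.
\]

\begin{lemma}\label{L3}
Let $g=s\int_0^\infty e^{-st}e^{-t\Lambda}F\,\dd t$. For every $\epsilon'>0$,
we have in probability
\begin{equation}
\nu(g)\to a_s,\qquad
\frac1n\sum_{\sigma\in\Omega_{\epsilon'}}
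[g(\sigma)-\varphi_{a_s}(\sigma)]^2\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ satisfies $|g|\le1$. It solves $\Lambda g+s(g-F)=0$, and
hence minimizes
\[
J(f)=\D(f)+s\|f-F\|^2 .
\]
We bound the minimum from both sides, using the identity
\begin{equation}
c(y-a)^2+sm(y-F)^2=(c+sm)(y-\varphi_a)^2+\mu(a-F)^2 .
\label{square}
\end{equation}
Fix $\epsilon<\min(\epsilon_0,\epsilon')$. Put $Z=\sum_G\mu_\sigma$ and
$\bar F=Z^{-1}\sum_G\mu_\sigma F(\sigma)$. On $\Omega_\epsilon$ the function
$\mu\le sm$ is bounded, so eq.~\eqref{lln} applies to these sums. As
$N\to\infty$ and then $\epsilon\to0$, it gives $Z/n\to\int\mu\,\dd\omega$ and
$\bar F\to a_s$.

\emph{Upper bound.} We use the trial function
\[
f=\bar F\,(1-\mathbf 1_U)
+\sum_{\sigma\in G}[\varphi_{\bar F}(\sigma)-\bar F]\,h_\sigma .
\]
It satisfies $|f|\le3$. By (a) and (b), it equals $\varphi_{\bar F}$ on $G$,
and $f=F=0$ on the states with $v<\epsilon$. The sum over $G$ has Dirichlet
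form $\sum_Gc_\sigma(\varphi_{\bar F}-\bar F)^2\le4Z$. The triangle inequality
for $\D^{1/2}$ and eq.~\eqref{square} give
\begin{equation}
J(g)\le J(f)\le\sum_G\mu_\sigma[\bar F-F(\sigma)]^2+\mathcal R,
\label{Jup}
\end{equation}
where
\[
\mathcal R=\D(\mathbf 1_U)+4\sqrt{Z\,\D(\mathbf 1_U)}
+16s\sum_{\sigma\notin G,\ v_\sigma\ge\epsilon}m_\sigma .
\]
A boundary bond of $U$ is reached from a state with $v<\epsilon$ by a
self-avoiding path in $\{u\le1/2\}$, and it ends at a label $>1/2$. Hence
\[
\E\D(\mathbf 1_U)\le n\epsilon\sum_{l\ge0}2^{-l}
\int_{1/2}^\infty Au^{-b}\dd u\le An\epsilon .
\]
In the last term of $\mathcal R$, the states of $\Omega_\epsilon\setminus G$
contribute $o(n)$ on average. The states with $v>1/\epsilon$ contribute at
most $An\int_{1/\epsilon}^\infty v^{-b}\dd v=An\epsilon^{b-1}/(b-1)$ on
average. The constants here do not depend on $\epsilon$. Therefore
$\mathcal R/n\to0$ in probability as $N\to\infty$ and then $\epsilon\to0$.

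\emph{Lower bound.} Put $a=\nu(g)$. By the first inequality in
eq.~\eqref{two},
\[
J(g)\ge\sum_G\bigl\{c'_\sigma[g(\sigma)-\pi_\sigma(g)]^2
+sm_\sigma[g(\sigma)-F(\sigma)]^2\bigr\}.
\]
By (c), replacing $c'_\sigma$ with $c_\sigma$ and $\pi_\sigma(g)$ with $a$
changes this sum by at most
\[
4\eta_N|G|+4\log N\sum_G|\pi_\sigma(g)-a| .
\]
With probability tending to one we have $\D(g)\le J(0)=s\|F\|^2\le An$. The
second inequality in eq.~\eqref{two} then shows that this error is
$O(n\eta_N+nN^{-1/2}\log N)=o(n)$.

We now apply eq.~\eqref{square} and the identity
$\sum_G\mu(a-F)^2=Z(a-\bar F)^2+\sum_G\mu(\bar F-F)^2$. Comparison with
eq.~\eqref{Jup} gives
\begin{equation}
\sum_G(c_\sigma+sm_\sigma)[g(\sigma)-\varphi_a(\sigma)]^2+Z(a-\bar F)^2
\le\mathcal R+o(n).
\end{equation}
Divide by $n$, and let $N\to\infty$ and then $\epsilon\to0$. The second term
gives $a\to a_s$. The first term gives the other assertion, because $m_\sigma$
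is bounded below on $\Omega_{\epsilon'}$,
$|\varphi_a-\varphi_{a_s}|\le|a-a_s|$, and only $o(n)$ states of
$\Omega_{\epsilon'}$ are not good.
\end{proof}

\section{The Effective Trap Dynamics}

For each stage we define a probability measure $q_t$ on types. Under $q_t$,
the law of $M$ and of the tree is reweighted by the normalized factor
$c^{1-x}e^{HM/\Tc}$. The rate $\lambda$ is independent of them and has the
density
\begin{equation}
P_t(\lambda)=\frac{\lambda^{x-1}}{\Gamma(x)^2\Gamma(1-x)}
\int_0^ty^{x-1}e^{-\lambda(t-y)}\dd y .
\label{Pt}
\end{equation}
The value of $v$ is then fixed by eq.~\eqref{lam}. The density \eqref{Pt} is
the one known from the trap model \cite{BD,SN}. It integrates to one, and
\[
s\int_0^\infty e^{-st}P_t(\lambda)\,\dd t
=\frac{s^{1-x}\lambda^{x-1}}{\Gamma(x)\Gamma(1-x)(s+\lambda)} .
\]
Comparison with eq.~\eqref{change} shows that
$a_s=s\int_0^\infty e^{-st}q_t(\chi)\,\dd t$ for the first kind of observable.
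We also define the Markov kernel
\begin{equation}
(Q_t\chi)(\omega)=e^{-\lambda t}\chi(\omega)
+\int_0^t\lambda e^{-\lambda y}\,q_{t-y}(\chi)\,\dd y .
\label{Q}
\end{equation}
Its Laplace transform, multiplied by $s$, is
$(s\chi+\lambda a_s)/(s+\lambda)$.

\begin{theorem}\label{T1}
Assume eq.~\eqref{window}. Let stage $j$ last a fixed time $t_j>0$ in its own
unit, and let $\sigma^{(j)}$ be the state at its end. For bounded continuous
$\chi_1,\dots,\chi_l$, we have in probability over the disorder
\begin{equation}
\Bigl\langle\prod_{j=1}^l\chi_j(\omega_{\sigma^{(j)}})\Bigr\rangle\to
q^{(1)}_{t_1}\bigl(\chi_1\,Q^{(2)}_{t_2}(\chi_2\cdots Q^{(l)}_{t_l}\chi_l)\bigr),
\label{T1a}
\end{equation}
and
\begin{equation}
\frac1N\sum_{i=1}^N\bigl\langle\sigma_i^{(1)}\sigma_i^{(2)}\bigr\rangle\to
q^{(1)}_{t_1}\bigl(e^{-\lambda_2t_2}\bigr).
\label{T1b}
\end{equation}
Here $q^{(j)}$, $Q^{(j)}$ and $\lambda_j$ refer to stage $j$.
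\end{theorem}

\begin{proof}
We use the following inversion principle. Let $y_N(t)$ be random functions
with $|y_N|\le1$, whose Lipschitz constants on each $[t_0,\infty)$, $t_0>0$,
are bounded in probability. Suppose that their Laplace transforms converge in
probability to that of a bounded continuous function $y$. Then $y_N(t)\to
y(t)$ in probability for all $t>0$. Indeed, the laws of $y_N$ are tight for
locally uniform convergence by the Arzel\`a--Ascoli theorem, and every limit
has the Laplace transform of $y$.

We first prove eq.~\eqref{T1a} for test functions, by induction on $l$. Put
\[
p_l(\sigma)=\Bigl\langle\mathbf 1\{\sigma^{(l)}=\sigma\}
\prod_{j\le l}\chi_j(\omega_{\sigma^{(j)}})\Bigr\rangle .
\]
We show at the same time that $n\sum_\sigma p_l(\sigma)^2$ is bounded in
probability. Note that $m_\sigma$ is bounded above and below on the support of
a test function, in every stage. In particular $\|F\|^2/n$ is bounded in
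probability for the observables \eqref{obs}. By the spectral theorem,
$\|\Lambda e^{-t\Lambda}F\|\le\|F\|/t$.

For $l=1$, let $\zeta=2^{-N}/m$, so that $\nu(f)=(\zeta,f)$.
Equation~\eqref{trace} says that $(\zeta,(1+\Lambda)^{-1}\zeta)\le A/n$.
Hence $\|e^{-t\Lambda}\zeta\|^2\le A_t/n$ for each $t>0$. The distribution at
time $t$ is $m\,e^{-t\Lambda}\zeta$, and this gives the bound on $p_1$. For
$F=\chi_1(\omega_\sigma)$, the function
\[
y_N(t)=\nu(e^{-t\Lambda}F)
=\bigl(e^{-t_0\Lambda/2}\zeta,\ e^{-(t-t_0/2)\Lambda}F\bigr)
\]
has a Lipschitz constant on $[t_0,\infty)$ that is bounded in probability.
Lemma~\ref{L3} and the inversion principle give $y_N(t)\to q_t(\chi_1)$.

To pass from $l$ to $l+1$, let $\Lambda$ and $m$ refer to stage $l+1$, and put
$F=\chi_{l+1}(\omega_\sigma)$. Consider
\[
y_N(t)=\sum_\sigma p_l(\sigma)(e^{-t\Lambda}F)(\sigma)
=(p_l/m,\ e^{-t\Lambda}F).
\]
We have $|y_N'(t)|\le\|p_l/m\|\,\|F\|/t$, where the numerator is bounded in
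probability. The Laplace transform of $y_N$, multiplied by $s$, is
$\sum_\sigma p_l(\sigma)g(\sigma)$. By the Schwarz inequality and
Lemma~\ref{L3}, we may replace $g$ here by $\varphi_{a_s}$. This is a bounded
continuous function of the type, so the induction hypothesis gives the limit
of the sum. That limit is the transform of the right side of eq.~\eqref{T1a},
and the inversion principle applies. Finally,
$p_{l+1}/m=\chi_{l+1}e^{-t_{l+1}\Lambda}(p_l/m)$ and $e^{-t\Lambda}$ is a
contraction, so the bound on $p_l$ passes to $p_{l+1}$.

Now let the test functions increase to $1$. Since $q_t$ and $Q_t$ have total
mass one, the probability that some $\sigma^{(j)}$ lies outside
$\Omega_\epsilon$ vanishes as $N\to\infty$ and then $\epsilon\to0$. This
extends eq.~\eqref{T1a} to bounded continuous functions.

For eq.~\eqref{T1b}, repeat the step from $l=1$ to $l=2$ with $\sigma_ip_1$ in
place of $p_1$ and with $F=\sigma_i\chi_2$. Now $a_s=0$ and $\sigma_i^2=1$, so
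the limit is $q^{(1)}_{t_1}(\chi_1\chi_2e^{-\lambda_2t_2})$. We remove the
test functions as before. Each $\langle\sigma^{(1)}_i\sigma^{(2)}_i\rangle$ is
bounded, and its law does not depend on $i$. So it converges in mean uniformly
in $i$, and the average over $i$ converges as well.
\end{proof}

\section{The Temperature Shift Correlation Function}

We keep the system at $T_1$ for the time $\tw$, and then at $T_2$ for the time
$t=X\tS$. In this section the field is zero throughout. Let $c_1,c_2$ be the
conductances of the same tree in the two stages, and define
\begin{equation}
\rho=\frac{c_2}{c_1^{\gamma}},\qquad
\E_*[\,\cdot\,]=\frac{\E[c_1^{1-x_1}\,\cdot\,]}{\E[c_1^{1-x_1}]} .
\label{rho}
\end{equation}
The normalized scaling function of Sasaki and Nemoto \cite{SN} is
\begin{equation}
\tilde C(X)=\int_0^\infty P_1(\lambda)e^{-X\lambda^\gamma}\dd\lambda
=\frac1{\Gamma(x_1)^2\Gamma(1-x_1)}\int_0^\infty\frac{\dd\lambda}{\lambda}
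e^{-X\lambda^\gamma-\lambda}\int_0^\lambda y^{x_1-1}e^y\,\dd y ,
\label{SNf}
\end{equation}
where $P_1$ is the density \eqref{Pt} with $t=1$ and $x=x_1$.

\begin{theorem}\label{T2}
Assume eq.~\eqref{window}, and fix $T_1,T_2<\Tc$ and $X>0$. The spin overlap
$N^{-1}\sum_i\langle\sigma_i(\tw)\sigma_i(\tw+t)\rangle$, the correlation
$\langle M_{\sigma(\tw)}M_{\sigma(\tw+t)}\rangle/\overline{M^2}$, and the
probability that $\sigma(\tw+t)=\sigma(\tw)$ all converge in probability to
\begin{equation}
\mathcal C(X)=\E_*\bigl[\tilde C(\rho X)\bigr].
\label{main}
\end{equation}
For $T_1=T_2$ we have $\mathcal C=\tilde C$, which is the arcsine law. For
$T_1\ne T_2$ there is no constant $\kappa$ such that
$\mathcal C(X)=\tilde C(\kappa X)$ for all $X$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{T1} with $t_1=1$ and $t_2=X$. Since $b_2/b_1=\gamma$,
the two escape rates of one state are related by
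\[
\lambda_2=c_2v^{b_2}=\rho\,\lambda_1^\gamma .
\]
Under $q^{(1)}_1$, the rate $\lambda_1$ has density $P_1$ and is independent
of the tree, whose law is $\E_*$. So eq.~\eqref{T1b} gives eq.~\eqref{main}
for the overlap.

For the magnetization we take $\chi_1=\chi_2=M$ in eq.~\eqref{T1a}. In zero
field $q_t(M)=0$, so only the first term of eq.~\eqref{Q} survives, and the
limit is $\overline{M^2}\,\mathcal C(X)$. The dynamics in zero field does not
depend on the $M_\sigma$. Averaging over them therefore turns this bounded
correlation into $\overline{M^2}$ times the probability of being in the same
state, which gives the third limit.

For $T_1=T_2$ we have $\rho=1$. To compare the functions in general, we
evaluate a Mellin transform. For imaginary $z$, eqs.~\eqref{Pt} and
\eqref{SNf} give
\begin{equation}
-\int_0^\infty X^z\,\dd\mathcal C(X)=\E_*[\rho^{-z}]\,
\frac{\Gamma(1+z)\,\Gamma(x_1-\gamma z)\,\Gamma(1-x_1+\gamma z)}
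{\Gamma(x_1)\,\Gamma(1-x_1)\,\Gamma(1+\gamma z)} .
\label{mellin}
\end{equation}
The ratio of Gamma functions does not vanish on the imaginary axis. Hence
$\mathcal C$ determines the law of $\rho$ under $\E_*$. In particular,
$\mathcal C(X)=\tilde C(\kappa X)$ for all $X$ only if $\rho=\kappa$ almost
surely.

It remains to show that $\rho$ is not constant for $\gamma\ne1$. By
eq.~\eqref{rec}, $c=\sum_z(u_z^b+c_z^{-1})^{-1}$, where $z$ runs over the
children of the root. Fix an integer $l\ge1$ and a small $\eta>0$. For large
$K$, the following events occur together with positive probability.
\begin{itemize}
\item The root has exactly $l$ children with labels $\le K$, and these labels
lie in $[1,1+\eta]$.
\item The other children have $\sum_zu_z^{-b}<\eta$ at both temperatures.
\item Each of the $l$ children has $c_z>1/\eta$ at both temperatures.
\end{itemize}
The second event is independent of the others and is likely by Markov's
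inequality. The third is possible because, in eq.~\eqref{rec}, the children of
$z$ with labels below $1$ contribute independent, identically distributed
positive terms, and their number is unbounded.

On these events both $c_1$ and $c_2$ equal $l+O(l\eta)$. Thus the support of
$\rho$ contains $l^{1-\gamma}$ for every $l\ge1$. The positive weight in
eq.~\eqref{rho} does not change the support.
\end{proof}

\section{The Temperature Shift ZFC Magnetization}

We now switch on a field $H$ at the moment of the shift. Let $\rho_H$ be
defined by eq.~\eqref{rho}, with $c_2$ evaluated at $(T_2,H)$ and $c_1$ still
at $(T_1,0)$. Below, $M$ is a magnetization independent of the tree, and
\begin{equation}
M_\infty=\frac{\E[Me^{HM/\Tc}]}{\E[e^{HM/\Tc}]} .
\end{equation}

\begin{theorem}\label{T3}
Under the assumptions of Theorem~\ref{T2}, and for any fixed $H$, the ZFC
magnetization $\langle M_{\sigma(\tw+t)}\rangle$ converges in probability to
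\begin{equation}
\mathcal M(X)=M_\infty+
\E_*\Bigl[(M-M_\infty)\,\tilde C\bigl(\rho_He^{-HM/T_2}X\bigr)\Bigr].
\label{zfc}
\end{equation}
For $H\to0$,
\begin{equation}
\mathcal M(X)=H\,\overline{M^2}
\left[\frac{1-\mathcal C(X)}{\Tc}-\frac{X\mathcal C'(X)}{T_2}\right]+O(H^2).
\label{lin}
\end{equation}
\end{theorem}

\begin{proof}
We take $\chi_1=1$ and $\chi_2=M$ in eq.~\eqref{T1a}. The tree conductance
does not depend on the magnetization of the root, so $q^{(2)}_t(M)=M_\infty$
for every $t$. Equation~\eqref{Q} then gives
$Q^{(2)}_XM=M_\infty+(M-M_\infty)e^{-\lambda_2X}$. Inserting
$\lambda_2=\rho_He^{-HM/T_2}\lambda_1^\gamma$ and averaging over $q_1^{(1)}$,
we obtain eq.~\eqref{zfc}.

The field multiplies every weight by a factor between $e^{-A|H|}$ and
$e^{A|H|}$. By the monotonicity and homogeneity of eq.~\eqref{k}, the same is
true of $c_2$. Hence $|\log(\rho_H/\rho)|\le A|H|$. By eq.~\eqref{SNf},
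$\tilde C$ has bounded first and second derivatives with respect to $\log X$.
We can therefore expand eq.~\eqref{zfc} in $HM/T_2$. The term
$\E_*[M\tilde C(\rho_HX)]$ vanishes by independence, and
$M_\infty=H\overline{M^2}/\Tc+O(H^2)$. This gives eq.~\eqref{lin}.
\end{proof}

The relaxation rate of the limiting curve is
\begin{equation}
\mathcal S(X)=X\mathcal M'(X)
=q_1^{(1)}\bigl((M_\infty-M)\,\lambda_2Xe^{-\lambda_2X}\bigr).
\end{equation}
By Theorem~\ref{T3}, it describes the rate measured over any fixed interval of
$\log t$. It is continuous and vanishes for $X\to0$ and $X\to\infty$. Its
integral over $\log X$ is $M_\infty$, which is positive for $H>0$. So
$\mathcal S$ attains a positive maximum at some $X^*\in(0,\infty)$. Defining
$\tw^{\rm app}=X^*\tS$, we find
\begin{equation}
\log\frac{\tw^{\rm app}}{\tw}=-\frac{\log\tw}{T_2}\,\Delta T+\log X^* ,
\label{app}
\end{equation}
where $X^*$ depends on neither $\tw$ nor $N$. The first term is the one
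estimated in ref.~\cite{SN}. The field and the flip rule enter only through
the constant $X^*$.

\section{Summary and Discussions}

We have proved that the $t/\tw^{T_1/T_2}$ scaling law holds in the REM with
single spin flips, for the correlation function and for the nonlinear ZFC
magnetization. The result holds for a typical sample. It covers waiting times
from beyond $e^{(\log N)^2}$ for as long as the number of relevant deep states
diverges. Theorem~\ref{T1} also covers temperature and field cycles whose
stages probe the same depth.

The difference from trap dynamics has a simple origin. By eq.~\eqref{lam}, the
lifetime of a deep state in zero field is
$c^{-1}\exp[(E_\sigma-\Tc\log N)/T]$. The Arrhenius factor fixes the exponent
$\gamma$. The prefactor $c^{-1}$ reflects the escape routes around the state,
and it varies with both the state and the temperature. At constant temperature
it can be absorbed into the depth, because the depths are exponentially
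distributed. This is why isothermal aging reproduces the trap model. After a
shift the absorption would have to work at two temperatures at once, and the
mismatch is $\rho$. By eq.~\eqref{mellin}, a single temperature shift
correlation curve determines the whole law of this mismatch. It thus contains
information on the landscape that no isothermal curve contains.

Some questions remain. We have assumed that all temperatures lie below $\Tc$,
and we have not shown that the maximum of $\mathcal S$ is unique. Our proof
does not cover the Gaussian energies of refs.~\cite{CW,Gayrard}. There the
local exponent corresponding to $b$ diverges with $N$, and we expect the tree
of \S3 to be replaced by a nearly critical percolation cluster.

\end{document}
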